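# End-faithful spanning trees beyond tree-decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin proved that every connected graph has a spanning tree that is end-faithful for its topological ends. We extend this to every set of countably dominated ends that is covered by finitely many metrizable and countably many scattered subspaces of the end space. Countably many metrizable subspaces cannot be allowed: we construct a graph of order $2^{\aleph_0}$ in which every spanning tree misses a thin end. This answers a question of Carmesin. Under Martin's axiom, we prove Halin's original conjecture for all graphs of order less than $2^{\aleph_0}$.

## 1. Introduction

Let $G$ be a connected graph with vertex set $V$ and set of ends $\Omega(G)$. For finite $X\subseteq V$ and an end $\varepsilon$, let $C(X,\varepsilon)$ be the component of $G-X$ in which $\varepsilon$ *lives*, that is, in which its rays have tails. The sets
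$$\Omega(X,\varepsilon)=\{\eta: C(X,\eta)=C(X,\varepsilon)\}$$
form a base for the usual topology on $\Omega(G)$.

A vertex $v$ *dominates* $\varepsilon$ if $v\in C(X,\varepsilon)$ for every finite $X\not\ni v$. Equivalently, $v$ sends an infinite fan to every ray in $\varepsilon$. Write $\operatorname{Dom}(\varepsilon)$ for the set of these vertices. An end is *topological*, *$k$-dominated*, *finitely dominated* or *countably dominated* if this set is empty, has size at most $k$, is finite, or is at most countable, respectively. An end is *thin* if it has no infinite family of disjoint rays.

A tree $S\subseteq G$ is *faithful* to $\varepsilon$ if exactly one ray of $S$ starting at a given root belongs to $\varepsilon$. A spanning tree is *end-faithful* if it is faithful to every end.

### Previous results

Halin [7] conjectured that every connected graph has an end-faithful spanning tree. Seymour and Thomas [14] and Thomassen [15] found one-ended counterexamples. The strongest positive results I know of are the following.

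* **Arbitrary graphs.** Carmesin [5] proved that the topological ends can be displayed by a tree-decomposition of finite adhesion, and deduced that some spanning tree is faithful to all of them. Pitz [12] gave a short proof. Carmesin also displayed the $k$-dominated ends for each fixed $k$, and obtained a faithful spanning tree for every displayable set of ends. Koloschin, Krill and Pitz [9] proved that the displayable sets are exactly the sets of ends that are $G_\delta$ in $|G|$. Albrechtsen, Pitz and Schaut [1] showed that the decomposition can be chosen linked.
* **Restricted graphs.** Bürger and Kurkofka [4] proved Halin's conjecture for graphs with a rayless tree-decomposition into normally spanned parts. Komjáth [10] proved under Martin's axiom that infinitely connected graphs of order less than $2^{\aleph_0}$ have rayless spanning trees. These graphs are one-ended, and Halin's conjecture follows for them.

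Thus the reach of tree-decompositions is known exactly. For spanning trees, Carmesin [5, Section 7] asked whether his theorem holds for the thin ends, or more generally for the finitely or countably dominated ends.

### New results

Call an end $\varepsilon$ **tame** if, for every finite $X$, the graph $C(X,\varepsilon)$ has a spanning tree faithful to the single end $\varepsilon$. A space is *scattered* if every non-empty subspace has an isolated point.

**Theorem A.** *Let $G$ be any connected graph. Let $\Psi\subseteq\Omega(G)$ be a union of finitely many metrizable subspaces and countably many scattered subspaces. Then $G$ has a spanning tree that is faithful to every tame end in $\Psi$. Every countably dominated end is tame.*

Every displayable set is metrizable [9] and consists of countably dominated ends [5, Section 3]. So Theorem A contains Carmesin's spanning tree theorem and its extension to $G_\delta$ sets.

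It also applies to sets contained in no displayable set, such as the ends of the binary tree with tops or the countable set of thin ends constructed in [5, Section 3]. It assumes nothing about the ends outside $\Psi$. For example, every connected graph has, for each $k$, one spanning tree faithful to all of the following:

* all $k$-dominated ends;
* all countably dominated ends outside the perfect kernel of $\Omega(G)$;
* any prescribed metrizable set of countably dominated ends.

**Theorem B.** *There is a connected graph of order $2^{\aleph_0}$ such that, for every spanning tree $S$, some thin, finitely dominated end contains no ray of $S$.*

This answers all three versions of Carmesin's question in the negative. The finitely dominated ends form a countable union of displayable, hence metrizable, sets. So “finitely many metrizable” cannot be replaced by “countably many metrizable” in Theorem A. Tameness cannot be dropped either, by [14, 15].

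Theorems A and B are theorems of ZFC. The next result extends the consequence of Komjáth's theorem above from infinitely connected graphs to all connected graphs.

**Theorem C.** *Assume Martin's axiom. Then every connected graph with fewer than $2^{\aleph_0}$ vertices has an end-faithful spanning tree.*

Hence, for graphs of order $\aleph_1$, both Halin's conjecture and its restriction to thin ends are independent of ZFC. They hold under MA + ¬CH and fail under CH.

**Credits.** The decomposition in Section 5 is a variant of the partition trees of Kurkofka and Pitz [11]. The main new ingredients are the attachment rule in Section 6 and the control functions in Section 7. Step 1 of Lemma 3 is in the spirit of [10]. Section 8 adapts Kurepa's classical diagonal argument for non-special trees, with an edge rule resembling that of [6]. Polat [13] studied related local-to-global problems, and I claim no priority for the special case in which the whole end space is countable or scattered.

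## 2. Tools

We identify components with their vertex sets. The set $N(C)$ consists of the vertices outside $C$ that have a neighbour in $C$.

For $U\subseteq V$, let $\partial U$ be the set of ends $\varepsilon$ such that every $C(X,\varepsilon)$ meets $U$. Equivalently, some comb has its spine in $\varepsilon$ and its teeth in $U$. If $U$ is the vertex set of a ray in $\varepsilon$, or an infinite subset of $\operatorname{Dom}(\varepsilon)$, then $\partial U=\{\varepsilon\}$.

For an infinite cardinal $\kappa$, $\mathrm{MA}(\kappa)$ says that, given at most $\kappa$ dense sets in a ccc partial order, some filter meets them all. $\mathrm{MA}(\aleph_0)$ is a theorem of ZFC. Martin's axiom asserts $\mathrm{MA}(\kappa)$ for all $\kappa<2^{\aleph_0}$.

Apart from textbook facts, we use three results.

* **(E)** [11, Theorem 3.2]. Every vertex set $U$ in a connected graph has an *envelope*: a set $M\supseteq U$ with $\partial M=\partial U$ such that every component of $G-M$ has finite neighbourhood.
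* **(R)** [3, Theorem 1], combined with Jung's theorem [8]. In a connected graph, let $U$ be a countable union of sets $U_n$ with $\partial U_n=\emptyset$. If every end in $\partial U$ is dominated, then some rayless tree in the graph contains $U$.
* **(S)** [2]. Under $\mathrm{MA}(\kappa)$, every order tree of size at most $\kappa$ without uncountable chains is a countable union of antichains.

**Lemma 1.** *Let $\lambda$ be a countable limit ordinal. Let $(Q_\alpha)_{\alpha<\lambda}$ be a decreasing sequence of non-empty connected vertex sets with empty intersection. There is an end $\varepsilon$, called its limit, such that:*

*(a) some ray in $\varepsilon$ has a tail in every $Q_\alpha$;*

*(b) for each finite $X$, we have $Q_\alpha\subseteq C(X,\varepsilon)$ for all large $\alpha$;*

*(c) every ray that meets every $Q_\alpha$ belongs to $\varepsilon$.*

*Proof.* Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\lambda$, vertices $q_n\in Q_{\alpha_n}$, and $q_n$–$q_{n+1}$ paths in $Q_{\alpha_n}$. Their union is infinite, connected and locally finite, and has only finitely many vertices outside any given $Q_\alpha$. By König's lemma it contains a ray, whose end $\varepsilon$ satisfies (a).

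For large $\alpha$ the connected set $Q_\alpha$ avoids $X$, which gives (b). A ray meeting every $Q_\alpha$ meets each of them infinitely often, so (b) gives (c). ∎

**Lemma 2.** *Let $A\subseteq G$ be a tree, and let $B\subseteq G$ be a rayless graph all of whose components meet $A$. Then $A$ extends to a spanning tree of $A\cup B$ in which every ray has a tail in $A$.*

*Proof.* Attach a spanning tree of each component of $B-V(A)$ to $A$ by one edge. ∎

## 3. Tame ends

**Lemma 3.** *If $\mathrm{MA}(\kappa)$ holds and $|\operatorname{Dom}(\varepsilon)|\le\kappa$, then $\varepsilon$ is tame. In particular, countably dominated ends are tame in ZFC.*

*Proof.* The rays of $\varepsilon$ in $C(X,\varepsilon)$ form a single end of that graph, dominated there by at most $\kappa$ vertices. So it suffices to find a spanning tree of $G$ faithful to $\varepsilon$. Put $D=\operatorname{Dom}(\varepsilon)$.

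*Step 1: some rayless tree $B\subseteq G$ contains $D$.*

We may assume that there is a vertex $d\in D$. Consider the finite partial functions $p:V\setminus\{d\}\to\mathbb N$ such that every $v\in\operatorname{dom}p$ is adjacent to $d$ or to some $w\in\operatorname{dom}p$ with $p(w)>p(v)$. Order them by extension. If two agree on their common domain, their union is again such a function. So the order is ccc, by the $\Delta$-system lemma.

For each $v\in D\setminus\{d\}$, the functions defined at $v$ form a dense set. Indeed, if $v\notin\operatorname{dom}p$, then $d$ and $v$ both lie in $C(\operatorname{dom}p,\varepsilon)$. Take a path $dv_1\dots v_k$ in that component with $v_k=v$, and extend $p$ by $v_i\mapsto k-i$.

Let $g$ be the union of a filter meeting these dense sets. Every $v\in\operatorname{dom}g$ is the last vertex of a path $dv_1\dots v_k$ with $g(v_1)>\dots>g(v_k)$. Take as the parent of $v$ its predecessor on a shortest such path. This defines a tree $B$ rooted at $d$ and containing $D$. It is rayless, since $g$ decreases away from the root.

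*Step 2: the spanning tree.*

Fix a ray $R\in\varepsilon$. After adding a finite path to $B$, we may assume that $B$ meets $R$. Lemma 2 gives a tree $A$ containing $R$ and $D$, all of whose rays have a tail in $R$.

Let $M$ be an envelope of $V(R)$. Obtain $H$ from $G$ by contracting $A$ to a vertex $a$, and put $U=(M\setminus V(A))\cup\{a\}$. We check the hypotheses of (R) for $U$ in $H$.

Consider a comb in $H$ with teeth in $U$. After deleting a finite part, it lies in $G-A$. Its spine $R'$ belongs to $\varepsilon$, since $\partial M=\{\varepsilon\}$. Thus $G$ has infinitely many disjoint $R'$–$R$ paths, so $a$ dominates $R'$ in $H$. Also, no vertex dominates $R'$ in $G-A$, since $D\subseteq V(A)$.

Choose a rooted breadth-first spanning tree in each component of $G-A$. Let $U_n$ be the set of vertices of $U$ at depth $n$ in these trees. Suppose a comb in $H$ has its teeth in $U_n$. We may assume that it lies in one component of $G-A$. The tree paths from the root to its teeth form an infinite tree of finite height. A vertex of infinite degree in that tree dominates the spine in $G-A$, a contradiction. So $\partial U_n=\emptyset$ in $H$.

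By (R), some rayless tree $T\subseteq H$ contains $U$. Attach each component of $T-a$ to $A$ by one edge of $G$. This gives a tree $A'$ containing $M$, all of whose rays have a tail in $R$.

Finally, attach a spanning tree of each component of $G-A'$ by one edge. Each such component lies in a component of $G-M$. The latter has finite neighbourhood and avoids $R$, so it contains no ray of $\varepsilon$. The resulting spanning tree is faithful to $\varepsilon$. ∎

## 4. Pieces

**Lemma 4.** *Every non-empty connected set $C\subseteq V$ has a non-empty connected subset $P(C)$, called its piece, with the following properties.*

* **(P1)** *Every vertex of $N(C)$ has a neighbour in $P(C)$. Every component of $G[C]-P(C)$ has finite neighbourhood in $G$.*
* **(P2)** *If $N(C)$ is finite, then $P(C)$ is finite.*
* **(P3)** *If $N(C)$ is an infinite subset of $\operatorname{Dom}(\varepsilon)$, then every ray meeting $P(C)$ infinitely often belongs to $\varepsilon$.*
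* **(P4)** *Suppose in (P3) that $\varepsilon$ is tame, and let $A$ be a cofinite subset of $N(C)$. Then $G[P(C)]$ has a rayless spanning forest each of whose components has a neighbour in $A$.*

*Proof.* First let $D$ be a non-empty connected set with finite neighbourhood. A *path through $D$* is a path with distinct endvertices in $N(D)$ whose interior is non-empty and lies in $D$. The *pattern* of a subgraph $J$ in $D$ is the set of pairs of vertices joined in $J$ by a path through $D$.

There are finitely many patterns. For each pattern $\pi$ that occurs, choose a subgraph with that pattern, and in it one path through $D$ for each pair in $\pi$. The union $J(D,\pi)$ of these paths is finite and has pattern exactly $\pi$. Choose a finite non-empty connected set $F(D)\subseteq D$ that includes every $V(J(D,\pi))\cap D$ and contains a neighbour of each vertex of $N(D)$.

If $N(C)$ is finite, put $P(C)=F(C)$. Then (P1) and (P2) hold.

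Otherwise let $M$ be an envelope of $N(C)$, and let $\mathcal D$ be the set of components of $G[C]-M$. These are components of $G-M$, so they have finite neighbourhoods. In particular $M\cap C\ne\emptyset$. Put
$$P=P(C)=(M\cap C)\cup\bigcup_{D\in\mathcal D}F(D).$$
Every path through $D\in\mathcal D$ can be rerouted through $F(D)$, and every $F(D)$ has a neighbour in $M\cap C$. So $P$ is connected. A vertex of $N(C)$ has a neighbour in $M\cap C$ or in some $D$, and in the latter case also in $F(D)$. A component of $G[C]-P$ has its neighbourhood in some $N(D)\cup F(D)$. This proves (P1).

*Proof of (P3).* A ray meeting $P$ infinitely often has no tail in a component of $G-M$, because each such component meets $P$ finitely. So it meets $M$ infinitely often, and its end lies in $\partial M=\{\varepsilon\}$.

*Proof of (P4).* Put $Z=N(C)\setminus A$ and $Y=(M\cap C)\cup A$. Then $Z$ is finite and $Y\subseteq C(Z,\varepsilon)$. We first find a rayless tree $T\subseteq G-Z$ containing $Y$.

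Take a spanning tree of $C(Z,\varepsilon)$ faithful to $\varepsilon$, and root it at some $a\in A$. Let $T_0$ be the union of its paths from $a$ to the vertices of $Y$. Every ray in $T_0$ is the spine of a comb with teeth in $Y\subseteq M$, so it belongs to $\varepsilon$. Hence $T_0$ has at most one rooted ray. If it has none, put $T=T_0$.

Otherwise let $R$ be its rooted ray. Since $a$ dominates $\varepsilon$, there is a subdivided infinite star in $G-Z$ with centre $a$ and leaves on $R$. Delete from $T_0$ one edge of $R$ between every two consecutive leaves of this star. The result is a rayless forest all of whose components meet the star. Lemma 2, applied to the star and this forest, gives $T$.

We now move $T$ into $P\cup A$. Let $\pi_D$ be the pattern of $T$ in $D$, and put
$$T'=T[Y]\cup\bigcup_{D\in\mathcal D}J(D,\pi_D).$$
Since $T$ avoids $Z$, the pairs in $\pi_D$ lie in $Y$. Thus $T'\subseteq G[P\cup A]$.

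Every component of $T'$ meets $A$. Indeed, it meets $Y$, and each vertex of $M\cap C$ is joined to $A$ by a path of $T$ that lies in $C$ except for its last vertex. This path consists of edges of $T[Y]$ and paths through members of $\mathcal D$. The latter can be replaced in $T'$.

The graph $T'$ is rayless. Otherwise a ray in $T'$ meets $Y$ in infinitely many vertices $y_0,y_1,\dots$, in this order, since the components of $T'-Y$ are finite. Its segment from $y_i$ to $y_{i+1}$ is an edge of $T$ or a path through some $D$. Replace each segment of the second kind by a path of $T$ through $D$ with the same endvertices. Each $D$ occurs finitely often, as $N(D)$ is finite. We obtain an infinite, connected, locally finite subgraph of $T$. It contains a ray, a contradiction.

Choose a spanning tree in each component of $T'-A$. These trees are rayless, cover $M\cap C$, and each has a neighbour in $A$. The components of $G[P]-V(T')$ are finite. Since $P$ is connected, we can attach a spanning tree of each to one of the chosen trees by a single edge. This gives the required forest. ∎

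## 5. A transfinite decomposition

Put $U_0=\emptyset$. The *nodes of level $\alpha$* are the components of $G-U_\alpha$. Obtain $U_{\alpha+1}$ from $U_\alpha$ by adding the pieces of all nodes of level $\alpha$, and take unions at limits. The nodes form an order tree under reverse inclusion, with root $V$. By (P1), nodes of successor level have finite neighbourhoods.

Let $C$ have level $\beta$, and for $\alpha<\beta$ let $C_\alpha$ be the node of level $\alpha$ containing $C$. Then
$$N(C)\subseteq N(C_\alpha)\cup\bigcup_{\alpha\le\gamma<\beta}P(C_\gamma),
\qquad
N(C)\cap\bigcup_{\alpha\le\gamma<\beta}P(C_\gamma)\neq\emptyset. \tag{1}$$
Indeed, a vertex of $N(C)\cap C_\alpha$ lies in the piece of a node of some level $\gamma\in[\alpha,\beta)$. It has a neighbour in $C_\gamma$, so that node is $C_\gamma$. Such a vertex exists because $C_\alpha$ is connected and properly contains $C$.

**Lemma 5.** *Every chain of nodes is countable. Consequently $U_{\omega_1}=V$, and the pieces of the nodes partition $V$.*

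*Proof.* Otherwise there is a decreasing sequence $(C_\alpha)_{\alpha<\omega_1}$ with $C_\alpha$ of level $\alpha$. For each limit $\beta<\omega_1$, the finite set $N(C_{\beta+1})\cap U_\beta$ lies in $U_{g(\beta)}$ for some $g(\beta)<\beta$. By Fodor's lemma there are limits $\beta_0<\beta_1<\cdots$ on which $g$ has a constant value $\gamma$. Let $\beta$ be their supremum.

By (1), some $x\in N(C_\beta)$ lies in $U_\beta\setminus U_\gamma$. Choose $i$ with $x\in U_{\beta_i}$. Then $x\in N(C_{\beta_i+1})\cap U_{\beta_i}\subseteq U_\gamma$, a contradiction. ∎

A *thread* is a decreasing sequence $\rho=(C_\alpha)_{\alpha<\lambda}$ of nodes, where $C_\alpha$ has level $\alpha$ and $\lambda$ is a non-zero limit ordinal. By Lemma 5, $\lambda$ is countable. Put
$$K=\bigcap_{\alpha<\lambda}C_\alpha,\qquad
Q_\alpha=\bigcup_{\alpha\le\beta<\lambda}P(C_\beta),\qquad
W_\alpha=C_\alpha\setminus K.$$
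The set $K$ is a possibly empty union of nodes of level $\lambda$, called the *tops* of $\rho$. We have $Q_\alpha\subseteq W_\alpha$, and both sequences decrease to the empty set.

Each $Q_\alpha$ is connected. By (1) and (P1), every piece in it after the first is adjacent to an earlier one.

Each $W_\alpha$ is connected too. Given $v\in W_\alpha\setminus Q_\alpha$, let $\beta$ be least with $v\notin C_\beta$. Then $\alpha<\beta<\lambda$ and $v\notin U_\beta$. So $v$ lies in a node $C'\ne C_\beta$ of level $\beta$, whose predecessors are the $C_\gamma$ with $\gamma<\beta$. This node lies in $W_\alpha$ and has a neighbour in $Q_\alpha$ by (1).

By Lemma 1, the sequences $(Q_\alpha)$ and $(W_\alpha)$ have a common limit $\varepsilon_\rho$.

**Lemma 6.**

*(a) If $C$ is a top of $\rho$, then $N(C)\subseteq\operatorname{Dom}(\varepsilon_\rho)$.*

*(b) A node of successor level belongs to $\rho$ if and only if $\varepsilon_\rho$ lives in it.*

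*(c) The map $\rho\mapsto\varepsilon_\rho$ is a bijection from the threads to $\Omega(G)$.*

*Proof.* (a) A vertex of $N(C)$ lies in $N(C_\beta)$ for all large $\beta<\lambda$. By (P1) it has a neighbour in every $Q_\alpha$. Apply Lemma 1(b).

(b) By Lemma 1(a), $\varepsilon_\rho$ lives in the successor-level nodes of $\rho$. Every node outside $\rho$ is disjoint from some $Q_\alpha$, which gives the converse.

(c) Injectivity follows from (b). For surjectivity, let $R$ be a ray. The successor-level nodes containing a tail of $R$ form a chain. By (P2), this chain is non-empty and has no last member. Together with their predecessors, these nodes form a thread $\rho$, say of length $\lambda$.

If $R$ has no tail in $K$, then it meets every $W_\alpha$, so $R\in\varepsilon_\rho$. Otherwise $R$ has a tail in a top $C$. It has no tail in a node of level $\lambda+1$, so it meets $P(C)$ infinitely often. Then $R\in\varepsilon_\rho$ by (P2), (a) and (P3). ∎

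We may therefore speak of *the thread of an end*.

## 6. Constructing the spanning tree

Let $f$ be a function from the nodes to $\mathbb N$. Say that $f$ *diverges at* the end with thread $(C_\alpha)_{\alpha<\lambda}$ if, for every $n$, we have $f(C_\alpha)>n$ for all sufficiently large $\alpha<\lambda$.

**Theorem 7.** *For every such function $f$, the graph $G$ has a spanning tree faithful to every tame end at which $f$ diverges.*

*Proof.* Fix a well-order of $V$. We construct increasing spanning trees $S_\alpha$ of $G[U_\alpha]$, for $1\le\alpha\le\omega_1$. Start with a spanning tree $S_1$ of $G[P(V)]$, rooted at a vertex $r$, and take unions at limits. “Above” refers to the tree order and allows equality.

Given $S_\alpha$, consider a node $C$ of level $\alpha$. Say that a vertex $u$ *sees* $C$ if some vertex of $N(C)$ lies above $u$. Put $b_0(C)=r$. As long as possible, let $b_{i+1}(C)$ be the first child of $b_i(C)$, in the fixed well-order, that sees $C$. These notions do not change when the tree is extended.

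Let $m$ be the largest $i\le f(C)$ for which $b_i(C)$ is defined. Let $A(C)$ be the non-empty set of vertices of $N(C)$ above $b_m(C)$.

Choose a spanning forest of $G[P(C)]$ each of whose components has a neighbour in $A(C)$. Such forests exist by (P1). **Choose a rayless one if possible.** Attach each component to $A(C)$ by one edge. Doing this for all nodes of level $\alpha$ gives $S_{\alpha+1}$.

By Lemma 5, $S=S_{\omega_1}$ is a spanning tree of $G$. By construction:

**(2)** If $n\le f(C)$ and $b_n(C)$ is defined, then all of $P(C)$ lies strictly above $b_n(C)$.

Let $\varepsilon$ be a tame end at which $f$ diverges, with thread $\rho=(C_\alpha)_{\alpha<\lambda}$.

**Claim.** *For each $n$ there is a vertex $b_n$ such that $b_n(C_\beta)=b_n$ for all large $\beta<\lambda$, and $b_n(C)=b_n$ for all tops $C$ of $\rho$.*

For $n=0$ take $b_0=r$. Suppose the claim holds for $n$. Choose $\alpha\ge1$ such that $b_n(C_\beta)=b_n$ and $f(C_\beta)>n$ whenever $\alpha\le\beta<\lambda$. By (2), the piece $P(C_\alpha)$ lies strictly above $b_n$. By (1), it meets $N(C_{\alpha+1})$. Hence $b=b_{n+1}(C_{\alpha+1})$ is defined.

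We show by induction that $b_{n+1}(C_\beta)=b$ for $\alpha+1\le\beta\le\lambda$. Here $C_\lambda$ denotes any top, if there is one. Let $\beta>\alpha+1$. By the induction hypothesis and (2), the pieces $P(C_\gamma)$ with $\alpha+1\le\gamma<\beta$ lie above $b$. By (1), the set $N(C_\beta)$ meets these pieces, and all its other vertices lie in $N(C_{\alpha+1})$.

Thus $b$ sees $C_\beta$, and every child of $b_n$ that sees $C_\beta$ also sees $C_{\alpha+1}$. The first child of $b_n$ that sees $C_\beta$ is therefore $b$. This proves the claim, with $b_{n+1}=b$.

The claim, (2) and the divergence of $f$ give:

**(3)** For each $n$, the set $Q_\alpha$ lies above $b_n$ for all large $\alpha<\lambda$.

*Existence.* Consider the rooted ray $B=b_0b_1\dots$ of $S$. Given a finite set $X$, choose $n$ greater than the depth in $S$ of every vertex of $X$. The vertices above $b_n$ form a connected set avoiding $X$. This set contains a tail of $B$ and, by (3), includes $Q_\alpha$ for all large $\alpha$. By Lemma 1(b) it lies in $C(X,\varepsilon)$. So $B\in\varepsilon$.

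*Uniqueness.* Let $R\in\varepsilon$ be a rooted ray of $S$. The parent of a vertex in $P(C)$ lies in $P(C)\cup N(C)$. By (1), the nodes whose pieces $R$ visits therefore decrease along $R$.

Suppose first that $R$ visits infinitely many pieces. Their nodes are cofinal in a thread $\rho'$, and $R\in\varepsilon_{\rho'}$ by Lemma 1(c). So $\rho'=\rho$. By (3), $R$ contains a vertex above every $b_n$. Hence $R=B$.

Otherwise $R$ has a tail in one piece $P(C)$. Then $N(C)$ is infinite by (P2), so $C$ has limit level and is a top of some thread. By Lemma 6 and (P3), that thread is $\rho$.

By the claim, $A(C)$ consists of the vertices of $N(C)$ above $b_{f(C)}$. By (3), it includes $N(C)\cap Q_\alpha$ for some successor $\alpha<\lambda$. By (1), the set $N(C)\setminus Q_\alpha$ lies in the finite set $N(C_\alpha)$. Thus $A(C)$ is cofinite in $N(C)$. By (P4), the forest $S[P(C)]$ was chosen rayless. But it contains a tail of $R$, a contradiction. ∎

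## 7. Proofs of Theorems A and C

**Proof of Theorem C.** We may assume that $\kappa=|V|$ is infinite. By Lemma 3 every end is tame. The nodes have disjoint non-empty pieces, so there are at most $\kappa$ of them. By Lemma 5 and (S), they can be partitioned into antichains $\mathcal A_0,\mathcal A_1,\dots$.

Put $f(C)=n$ for $C\in\mathcal A_n$. This function is injective on every thread, so it diverges at every end. Apply Theorem 7. ∎

Call a set of ends *controlled* if a single function $f$ diverges at all its members. Subsets of controlled sets are controlled. So are finite unions, by taking pointwise maxima. To prove Theorem A, we show that metrizable sets and countable unions of scattered sets are controlled.

Write $\varepsilon<\eta$ if the thread of $\varepsilon$ is a proper initial segment of the thread of $\eta$. By Lemma 5, every $<$-chain of ends is countable.

For a node $C$, let $[C]$ be the set of ends whose thread contains $C$. It is a neighbourhood of each $\varepsilon\in[C]$: by Lemma 6(b), it contains all ends living in the node that follows $C$ on the thread of $\varepsilon$.

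**Lemma 8.**

*(a) For every neighbourhood $O$ of an end $\varepsilon$, some node $C$ on its thread has the property that every $\eta\in[C]$ satisfies $\eta\in O$ or $\eta>\varepsilon$.*

*(b) For each finite $X$, only countably many ends $\varepsilon$ admit an end $\eta>\varepsilon$ with $C(X,\eta)\ne C(X,\varepsilon)$.*

*Proof.* Let $(C_\alpha)_{\alpha<\lambda}$ be the thread of $\varepsilon$, with $K$ and $W_\alpha$ as in Section 5.

(a) Choose $X$ with $\Omega(X,\varepsilon)\subseteq O$, and then $\alpha$ with $W_\alpha\subseteq C(X,\varepsilon)$. Let $\eta\in[C_\alpha]$ have thread $(C'_\beta)$ and associated sets $Q'_\beta$.

If $Q'_\alpha$ avoids $K$, then $Q'_\alpha\subseteq W_\alpha$, so $\eta\in O$ by Lemma 1(a). Otherwise some vertex $v\in K$ lies in a piece $P(C'_\beta)$. Since $K$ avoids $U_\lambda$, we have $\beta\ge\lambda$. For $\gamma<\lambda$, both $C_\gamma$ and $C'_\gamma$ contain $v$, so they are equal. Thus $\eta>\varepsilon$.

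(b) If $X$ avoids $K$, then it avoids some $C_\alpha$. This connected set contains a ray of $\varepsilon$ and a ray of every $\eta>\varepsilon$. So for each end counted in (b), some $x\in X$ lies in all nodes of its thread. The nodes containing a given $x$ form a countable well-ordered chain, which has only countably many initial segments. ∎

**Lemma 9.** *Every countable union of scattered subspaces of $\Omega(G)$ is controlled.*

*Proof.* Write the set as a disjoint union of scattered sets $\Psi_k$, for $k\in\mathbb N$. By repeatedly removing an isolated point, well-order each $\Psi_k$ so that every $\varepsilon\in\Psi_k$ has a neighbourhood $O_\varepsilon$ containing no later point of $\Psi_k$. Apply Lemma 8(a) to $O_\varepsilon$ to obtain a node $C_\varepsilon$. Let $\sigma_\varepsilon$ be the final segment of the thread of $\varepsilon$ starting at $C_\varepsilon$.

Suppose that $\eta$ is later than $\varepsilon$ in $\Psi_k$ and that $\sigma_\eta$ meets $\sigma_\varepsilon$. Then $\eta\in[C_\varepsilon]\setminus O_\varepsilon$, so $\eta>\varepsilon$. Therefore the ends in $\Psi_k$ whose segments contain a given node form a $<$-chain, which is countable. Taking all $k$ together, every node lies in only countably many segments.

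Join two nodes if they lie in a common segment. Since every segment is countable, this auxiliary graph has countable degrees, and hence countable components. Choose $f$ to be injective on each component. Then $f$ is injective on every $\sigma_\varepsilon$, so it diverges at $\varepsilon$. ∎

**Lemma 10.** *Every metrizable subspace $\Psi\subseteq\Omega(G)$ is controlled.*

*Proof.* Fix a compatible metric $d\le1$ on $\Psi$. For $n\ge1$ put
$$\Psi_n=\{\varepsilon\in\Psi:\ d(\varepsilon,\eta)>1/n\text{ for some }\eta\in\Psi\text{ with }\eta>\varepsilon\}.$$
Every $\zeta\in\Psi$ has a neighbourhood $\Omega(X,\zeta)$ whose intersection with $\Psi$ has diameter at most $1/n$. If $\varepsilon\in\Psi_n$ lies in this neighbourhood, its witness $\eta$ does not. By Lemma 8(b), the neighbourhood contains only countably many points of $\Psi_n$.

Like every metrizable space, $\Psi$ has a base $\bigcup_{m\in\mathbb N}\mathcal B_m$ in which each $\mathcal B_m$ consists of pairwise disjoint sets. The basic sets $B$ with $B\cap\Psi_n$ countable cover $\Psi_n$. Enumerate each of these intersections. For fixed $m$ and $j$, the $j$th points of the intersections with $B\in\mathcal B_m$ form a discrete subspace. So $\Psi_n$ is a countable union of discrete subspaces.

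Let $\Phi$ consist of $\bigcup_n\Psi_n$ and the isolated points of $\Psi$. It is controlled by Lemma 9. It remains to control $\Psi\setminus\Phi$.

For a node $C$, let $\delta(C)$ be the diameter of $\Psi\cap[C]$, with value $0$ for the empty set. Put $f(C)=\lfloor1/\delta(C)\rfloor$ if $\delta(C)>0$, and $f(C)=0$ otherwise.

Let $\varepsilon\in\Psi\setminus\Phi$. Along its thread, $\delta$ is non-increasing. It is positive there because $\varepsilon$ is not isolated in $\Psi$. No $\eta\in\Psi$ satisfies $\eta>\varepsilon$, so Lemma 8(a) shows that $\delta$ tends to $0$ along the thread. Hence $f$ diverges at $\varepsilon$. ∎

**Proof of Theorem A.** By Lemmas 9 and 10, $\Psi$ is a finite union of controlled sets, so it is controlled. Theorem 7 gives the spanning tree. Countably dominated ends are tame by Lemma 3. ∎

## 8. Proof of Theorem B

**The graph.** The vertices of $G$ are the finite-to-one functions $s:\alpha\to\mathbb N$ with $\alpha<\omega_1$, including the empty function. There are $2^{\aleph_0}$ of them. Call $\beta<\operatorname{dom}s$ a *record* of $s$ if
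$$s(\beta)<s(\gamma)\quad\text{whenever }\beta<\gamma<\operatorname{dom}s.$$
Join $s$ to its restriction $s|\beta$ for every record $\beta$ of $s$.

For a vertex $t$, let $Q(t)$ be the set of vertices extending $t$, including $t$ itself. Suppose $s$ properly extends $t$. Since $s$ is finite-to-one, there is a last position in $[\operatorname{dom}t,\operatorname{dom}s)$ at which $s$ takes its minimum on that interval. This position is a record, so $s$ has a shorter neighbour in $Q(t)$. By induction on length, $Q(t)$ is connected. In particular, $G$ is connected.

If $s\in Q(t)$ has a neighbour outside $Q(t)$, that neighbour is $s|\beta$ for a record $\beta<\operatorname{dom}t$ of $s$. Then $\beta$ is also a record of $t$. Hence
$$N(Q(t))\subseteq\{t|\beta:\ \beta\text{ is a record of }t\}. \tag{4}$$

**The missed end.** Let $S$ be any spanning tree of $G$. Root it, and let $h(v)$ be the depth of $v$ in $S$. Define a sequence $z$ recursively by
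$$z(\alpha)=h(z|\alpha),$$
for as long as $z|\alpha$ is finite-to-one. Every function $\omega_1\to\mathbb N$ has a countable initial segment that is not finite-to-one. So the recursion stops at a countable ordinal $\lambda$. The function $z:\lambda\to\mathbb N$ is not finite-to-one, but all its proper initial segments are.

Let $n$ be the least value that $z$ takes infinitely often. Its positions form a sequence $\alpha_0<\alpha_1<\cdots$ cofinal in $\lambda$. Put
$$v_i=z|\alpha_i,\qquad Q_i=Q\bigl(z|(\alpha_i+1)\bigr),\qquad Y=\{z|\beta:\ \beta<\lambda,\ z(\beta)<n\}.$$
The set $Y$ is finite by the choice of $n$. The vertices $v_i$ are distinct, and all have depth $n$ in $S$. By (4),
$$N(Q_i)\subseteq Y\cup\{v_i\}.$$

The connected sets $Q_i$ decrease. Their intersection is empty, since no vertex extends $z$. Let $\varepsilon$ be their limit, given by Lemma 1. It lives in every $Q_i$.

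Every ray in $\varepsilon$ has a tail avoiding $Y$. For all large $i$, this tail starts outside $Q_i$ and later enters it, so it passes through $v_i$. Thus **every ray in $\varepsilon$ contains all but finitely many of the $v_i$.**

In particular, any two rays in $\varepsilon$ meet, so $\varepsilon$ is thin. A vertex outside $Y$ lies outside $Q_i\cup N(Q_i)$ for large $i$, so $\operatorname{Dom}(\varepsilon)\subseteq Y$ is finite. Finally, a ray in $S$ contains at most two vertices of depth $n$. Hence no ray of $S$ belongs to $\varepsilon$. ∎

## References

1. S. Albrechtsen, M. Pitz and R. Schaut, *Displaying prescribed sets of ends by linked tree-decompositions*, arXiv:2512.13457.
2. J. Baumgartner, J. Malitz and W. Reinhardt, *Embedding trees in the rationals*, Proc. Nat. Acad. Sci. USA 67 (1970), 1748–1753.
3. C. Bürger and J. Kurkofka, *Duality theorems for stars and combs III: Undominated combs*, J. Graph Theory (2022); arXiv:2004.00592.
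4. C. Bürger and J. Kurkofka, *End-faithful spanning trees in graphs without normal spanning trees*, J. Graph Theory 101 (2022), 95–105.
5. J. Carmesin, *All graphs have tree-decompositions displaying their topological ends*, Combinatorica 39 (2019); arXiv:1409.6640.
6. R. Diestel and I. Leader, *Normal spanning trees, Aronszajn trees and excluded minors*, J. London Math. Soc. 63 (2001), 16–32.
7. R. Halin, *Über unendliche Wege in Graphen*, Math. Ann. 157 (1964), 125–137.
8. H. A. Jung, *Wurzelbäume und unendliche Wege in Graphen*, Math. Nachr. 41 (1969), 1–22.
9. M. Koloschin, T. Krill and M. Pitz, *End spaces and tree-decompositions*, J. Combin. Theory Ser. B (2023); arXiv:2205.09865.
10. P. Komjáth, *Martin's axiom and spanning trees of infinite graphs*, J. Combin. Theory Ser. B 56 (1992), 141–144.
11. J. Kurkofka and M. Pitz, *A representation theorem for end spaces of infinite graphs*, arXiv:2111.12670.
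12. M. Pitz, *Constructing tree-decompositions that display all topological ends*, Combinatorica 42 (2022); arXiv:2112.01347.
13. N. Polat, *Multi-faithful spanning trees of infinite graphs*, Czechoslovak Math. J. 51 (2001), 477–492.
14. P. Seymour and R. Thomas, *An end-faithful spanning tree counterexample*, Proc. Amer. Math. Soc. 113 (1991), 1163–1171.
15. C. Thomassen, *Infinite connected graphs with no end-preserving spanning trees*, J. Combin. Theory Ser. B 54 (1992), 322–324.
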